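\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\GSE}{\mathrm{GSE}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The $g$-tensor of eigenvectors in the orthogonal--symplectic crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

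\begin{document}

\begin{abstract}
We study the eigenvectors of a real symmetric random matrix perturbed by a weak quaternionic one, the standard model of a metal grain with spin--orbit scattering. Up to Haar-distributed rotations, such an eigenvector is described by three numbers, its \emph{principal $g$-factors}. Brouwer, Waintal and Halperin left their joint distribution open in 2000. We compute its large-$N$ limit at every coupling strength and every bulk energy. The density is an elementary function times a rational function, whose coefficients are explicit integrals over a space of fixed dimension. From it we prove the Laguerre law surmised for strong coupling, and find the first correction to that law.

We also show that the distribution is unchanged when the real Gaussian matrix is replaced by a Wigner matrix.
\end{abstract}

\maketitle

\section{Introduction}

An eigenvector of the Gaussian Orthogonal or Symplectic Ensemble (GOE, GSE) is uniformly distributed on a real or a quaternionic sphere. Between the two ensembles the situation is different. When a GOE matrix is perturbed by a GSE matrix whose entries are comparable to the level spacing, each eigenvector becomes \emph{partly} quaternionic, to a degree which stays random as the dimension grows.

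This degree can be measured. In a small metal grain, spin--orbit scattering is such a perturbation. Each energy level is a Kramers doublet, and its splitting in a magnetic field is governed by a $3\times3$ matrix, the \emph{$g$-tensor}, which fluctuates from level to level \cite{PR}. Brouwer, Waintal and Halperin \cite{BWH} introduced the random matrix model for this tensor and showed that its three principal values determine the law of the whole eigenvector. They did not compute their distribution. They observed that the known method would require a $\sigma$-model of $16\times16$ supermatrices, a calculation which they called ``a truly heroic enterprise''.

\subsection*{Contribution}
We compute this distribution for all values of the coupling (Theorem \ref{thm:main}) and prove that it is universal with respect to the real part of the matrix (Theorem \ref{thm:univ}). No $\sigma$-model is needed. We condition on an eigenvalue through an incomplete Schur decomposition, and then apply a duality between the GOE and the GSE twice, once in each direction. This leaves an integral over $4\times4$ matrices in which $N$ is only a parameter.

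\subsection*{Related work}
In the orthogonal--\emph{unitary} crossover of Pandey and Mehta \cite{PM}, a single invariant describes an eigenvector \cite{FKPT}. Its law was found by supersymmetry in \cite{SI,FE,LBB}. For the orthogonal--symplectic crossover, \cite{BWH,MGL,APWB} give perturbative results at weak coupling and heuristic derivations of the strong coupling law, while \cite{BWH,APWB} treat intermediate coupling by simulation. We know of no exact result at intermediate coupling, and of no proof of the strong coupling law.

The incomplete Schur decomposition comes from \cite{EKS}. Benigni, Coste and Dubach \cite{BCD} use it, together with the reduction of an eigenvector to a Haar frame and one parameter, to find the law of inverse participation ratios for real elliptic matrices. Disertori and Fyodorov \cite{DF} treat coupled Ginibre matrices by a related Kac--Rice method. Reductions to moments of determinants also give the laws of level curvatures, of the fidelity susceptibility and of the quantum geometric tensor \cite{vO,SMKZ,POZZ}. The duality is due to Br\'ezin and Hikami \cite{BH}, see also \cite{MW,Des}. Our proof of universality views the Stieltjes transform as a random Herglotz function, as in \cite{AW}.

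\section{Results}

\subsection{Measuring spin mixing through the $g$-tensor}

Let $e_0=1,e_1,e_2,e_3$ be the usual basis of the quaternions $\Hq$. A Hermitian quaternion matrix $H$ of size $N$ has $N$ real eigenvalues, each of which is a doublet of the associated $2N\times2N$ complex matrix. If the eigenvalue $E$ is simple, its unit eigenvector $\psi\in\Hq^N$ is unique up to right multiplication by a unit quaternion. Define the real $3\times3$ matrix $G$ by
\[
2\,\psi^*e_a\psi=\sum_{b=1}^3G_{ab}\,e_b,\qquad a=1,2,3.
\]
To first order, a Zeeman field $B\in\R^3$ splits the doublet by $|G^\top B|$, and $GG^\top$ is the (spin) $g$-tensor.

\subsection{Eigenvectors of invariant ensembles}

Write $\psi=\sum_{\mu=0}^3\psi^{\mu}e_\mu$ with $\psi^\mu\in\R^N$, $N\geqslant5$. The Gram matrix of these four real vectors has eigenvalues $q=(q_0,\dots,q_3)$ in the closure of
\[
\cC=\{q_0>q_1>q_2>q_3>0,\ \ q_0+q_1+q_2+q_3=1\}.
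\]
Densities on $\cC$ are taken with respect to $\dd q=\dd q_1\dd q_2\dd q_3$, and we set $Q=\diag(q)$ and $\Delta(q)=\prod_{\mu<\nu}(q_\mu-q_\nu)$. The \emph{principal $g$-factors} are
\begin{equation}\label{eq:g}
g_a=4(q_0+q_a)-2,\qquad a=1,2,3,
\end{equation}
so that $g_1\geqslant g_2\geqslant|g_3|$. The following lemma is from \cite{BWH}.

\begin{lemma}\label{lem:frame}
There are unit quaternions $\alpha,\beta$ and orthonormal vectors $O_0,\dots,O_3\in\R^N$ such that $\psi=\alpha\big(\sum_\mu\sqrt{q_\mu}\,O_\mu e_\mu\big)\beta$. Moreover $G=R\diag(g)R'$ with $R,R'\in SO(3)$.
\end{lemma}

\begin{proof}
Take the singular value decomposition of the $N\times4$ matrix $(\psi^\mu)$, and recall that every rotation of $\Hq$ has the form $z\mapsto\alpha z\beta$. When $\alpha=\beta=1$ we have $2\psi^*e_a\psi=2\sum_\mu q_\mu\bar e_\mu e_ae_\mu=g_ae_a$. The factors $\alpha$ and $\beta$ rotate the two indices of $G$.
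\end{proof}

If the law of $H$ is invariant under conjugation by $O_N(\R)$ and by unit quaternions, then $(O_\mu)$ and $\alpha$ can be taken Haar-distributed and independent of $(E,q)$. The law of $q$ then determines that of $\psi$. For instance, by the law of large numbers, the inverse participation ratio of the coordinates $\psi_j\in\Hq$ satisfies
\[
N\sum_{j=1}^N|\psi_j|^4=1+2\sum_\mu q_\mu^2+o_{\Pb}(1)=\frac32+\frac{|g|^2}8+o_{\Pb}(1).
\]
It equals $3$ for a real eigenvector, where $g=(2,2,2)$, and $3/2$ in the GSE, where $g\to0$.

\subsection{The crossover ensemble}

We write $\GOE_n(s)$ and $\GSE_n(s)$ for the laws with density proportional to $\e^{-\tr X^2/4s}$ on real symmetric and on Hermitian quaternion matrices of size $n$. Each real component of an off-diagonal entry has variance $s$, and each diagonal entry has variance $2s$. For a coupling $\lambda>0$, the crossover ensemble is
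\begin{equation}\label{eq:model}
H=S+V,\qquad S\sim\GOE_N(s_N),\quad V\sim\GSE_N(v),\quad v=\frac{\lambda^2}4,
\end{equation}
with $S,V$ independent and $s_N/N\to1$. The choice $s_N=N-v$ is the model of \cite{BWH} and $s_N=N$ is that of \cite{APWB}, in units where the level spacing at the origin is $\pi$. Since $\|V\|=O(\sqrt N)$, the spectrum of $H/N$ follows the semicircle law. Its density at $\omega\in\,]-2,2[$ is $\kappa/\pi$, where
\[
\kappa=\sqrt{1-\omega^2/4}.
\]
Let $\rho_N(E,q)$ be the density of the expected counting measure of the $N$ pairs $(E,q)$. After normalization, $\rho_N(E,\cdot)$ is the density of $q$ conditionally on $E$ being an eigenvalue.

\subsection{Limiting distribution of the $g$-factors}

Let $\Det$ be the Moore determinant, the product of the $n$ eigenvalues of a Hermitian quaternion matrix of size $n$. It is a polynomial, so it extends to complex linear combinations of such matrices (the scalar $\ii$ commutes with $\Hq$). On complex symmetric matrices it is the usual determinant. Our formula involves the following objects.

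\begin{enumerate}
\item[(A)] For $\cB$ of size $16$, indexed by $(\mu,i)\in\{0,\dots,3\}\times\{1,\dots,4\}$, let $D_q(\cB)$ be the coefficient of $u_1u_2u_3u_4$ in $\Det(\cB+Q\otimes\diag(u))$. Equivalently,
\[
D_q(\cB)=\sum_{\mu_1,\dots,\mu_4}q_{\mu_1}q_{\mu_2}q_{\mu_3}q_{\mu_4}\Det\cB^{(\mu_1,\dots,\mu_4)},
\]
where the superscript deletes the four rows and columns $(\mu_i,i)$.
\item[(B)] Three independent random $4\times4$ matrices:
\begin{itemize}
\item $\Theta=U\diag(1,1,-1,-1)U^*$, with $U$ a Haar quaternion unitary matrix;
\item $x=\diag(x_1,\dots,x_4)$, with density proportional to $\prod_{i<j}|x_i-x_j|\,\e^{-|x|^2/8v}$ on $\R^4$;
\item $T$, real symmetric, centered and Gaussian. The entries $T_{\mu\nu}$, $\mu<\nu$, are independent of each other and of the diagonal, with variance $v/(q_\mu+q_\nu)$, and $\Eb[T_{\mu\mu}T_{\nu\nu}]=v(1+\delta_{\mu\nu}/q_\mu)$.
\end{itemize}
\end{enumerate}
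We set
\begin{equation}\label{eq:P}
P_v(q)=\Eb\Big[\e^{\tr x\Theta}\,D_q\big(T\otimes1+\ii v\,Q^{-1}\otimes\Theta+\ii\,1\otimes x\big)\Big].
\end{equation}
By Wick's formula for $T$, this is a symmetric function of $q$, and a polynomial of bounded degree in the variables $q_\mu$ and $1/(q_\mu+q_\nu)$, $\mu\leqslant\nu$. Its coefficients are finite combinations of powers of $v$ and of integrals $\Eb[\e^{\tr x\Theta}M]$, with $M$ a monomial of degree at most $12$ in the entries of $x$ and $\Theta$.

\begin{theorem}\label{thm:main}
For every $v=\lambda^2/4>0$, the function
\begin{equation}\label{eq:p}
p_v(q)=\frac{v^{-3/2}}{6300\sqrt{2\pi}}\ \prod_{\mu<\nu}\frac{q_\mu-q_\nu}{\sqrt{q_\mu+q_\nu}}\ \prod_{\mu=0}^3\frac{\e^{-v/(2q_\mu)}}{q_\mu}\ P_v(q)
\end{equation}
is a probability density on $\cC$, with the following properties.
\begin{itemize}
\item (Crossover regime) For the ensemble \eqref{eq:model}, if $E_N/N\to\omega\in\,]-2,2[$, then
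\[
\rho_N(E_N,q)\xrightarrow[N\to\infty]{}\frac\kappa\pi\,p_{\kappa^2v}(q),
\]
pointwise and in $L^1(\cC)$.
\item (Strong coupling) Let $q$ have density $p_v$, and let $\varphi$ be the probability density proportional to $\prod_{a<b}(\gamma_a^2-\gamma_b^2)\,\e^{-|\gamma|^2/2}$ on $\{\gamma_1\geqslant\gamma_2\geqslant|\gamma_3|\}$. As $\lambda\to\infty$, the density of $\lambda g$ is
\begin{equation}\label{eq:strong}
\varphi(\gamma)\Big(1+\frac{3}{2\lambda}\gamma_1\gamma_2\gamma_3\Big)+O(\lambda^{-2})
\end{equation}
in $L^1((1+|\gamma|)^k\dd\gamma)$, for every $k$. In particular,
\begin{equation}\label{eq:sign}
\Eb\Big[\frac{|g|^2}{3}\Big]=\frac3{\lambda^2}+O(\lambda^{-4}),\qquad
\Pb(g_1g_2g_3<0)=\frac12-\frac{3}{\sqrt{2\pi}\,\lambda}+O(\lambda^{-2}).
\end{equation}
\item (Weak coupling) As $\lambda\to0$, the vector $y=(v/q_1,v/q_2,v/q_3)$ converges in total variation to the law with density
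\begin{equation}\label{eq:weak}
\frac{1}{6300\sqrt{2\pi}}\prod_{a<b}\frac{y_b-y_a}{\sqrt{y_a+y_b}}\ \prod_{a=1}^3\frac{\e^{-y_a/2}}{y_a^2}\ \Eb\big|\det\big(Z+\ii\diag(y)\big)\big|^4
\end{equation}
on $0<y_1<y_2<y_3$. Here $Z$ is real symmetric, with independent centered Gaussian entries of variance $(1+\delta_{ab})y_ay_b/(y_a+y_b)$.
\end{itemize}
\end{theorem}

Through the affine map \eqref{eq:g}, formula \eqref{eq:p} is the joint density of the three $g$-factors. The leading term of \eqref{eq:strong}, with mean square $3/\lambda^2$, is the law surmised in \cite{BWH}. The next term shows that the sign of $\det G$ becomes unbiased only at the slow rate $1/\lambda$. We leave the coefficients of $P_v$ as integrals and do not claim that they are elementary.

\subsection{Extension to Wigner matrices and universality}

\begin{theorem}\label{thm:univ}
Let $H=S+V$ with $V\sim\GSE_N(v)$. Let $S$ be real symmetric and independent of $V$, and assume that the $S_{jk}/\sqrt N$, $j\leqslant k$, are i.i.d.\ with a fixed law having mean $0$, variance $1$ and finite moments of all orders. Then for every $\omega\in\,]-2,2[$ and every compactly supported continuous $f$ on $\R\times\overline\cC$,
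\[
\Eb\sum_{(E,q)}f(E-N\omega,q)\xrightarrow[N\to\infty]{}\frac\kappa\pi\int_\R\int_\cC f(E,q)\,p_{\kappa^2v}(q)\,\dd q\,\dd E,
\]
where the sum runs over the $N$ eigenpairs of $H$.
\end{theorem}

The perturbation $V$ remains Gaussian in this statement. Both theorems concern one level at a time, and we do not study the correlations between the $g$-tensors of different levels.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:schur} gives the law of an eigenpair for a deterministic $S$.
\item Section \ref{sec:density} averages over $S$ and obtains an exact formula at finite $N$.
\item Section \ref{sec:laplace} finds the asymptotics of the $4\times4$ integral in that formula.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main}.
\item Section \ref{sec:univ} proves Theorem \ref{thm:univ}.
\end{itemize}

\section{The incomplete Schur decomposition of quaternion matrices}\label{sec:schur}

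\subsection{The duality}

We need the duality of \cite{BH} with a general source and a variance profile of rank one. Appendix \ref{app:duality} contains the short proof.

\begin{lemma}\label{lem:duality}
Let $a_1,\dots,a_m\geqslant0$. Let $X$ be real symmetric, with independent centered Gaussian entries of variance $(1+\delta_{jk})a_ja_k$, and let $W\sim\GSE_n(1/2)$. For every $t\in\C$ and every complex linear combination $\cB$ of Hermitian quaternion matrices of size $mn$,
\[
\Eb\Det(\cB+t\,X\otimes1_n)=\Eb\Det(\cB+\ii t\,\diag(a)\otimes W).
\]
\end{lemma}

\subsection{The law of an eigenpair}

For a unit vector $\psi\in\Hq^N$, let $\Pi=\sum_\mu\psi^\mu(\psi^\mu)^\top$. This real $N\times N$ matrix has the same nonzero eigenvalues as the Gram matrix. Let $\sigma$ be the uniform probability measure on the unit sphere of $\Hq^N$.

\begin{prop}\label{prop:schur}
Let $S$ be real symmetric and deterministic, and $V\sim\GSE_N(v)$. The expected counting measure of the eigenpairs $(E,\psi)$ of $S+V$, with uniformly chosen phases, has density
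\begin{equation}\label{eq:schur}
c_N\exp\Big(-\frac{\tr\Pi(S-E)^2}{2v}+\frac{(\tr\Pi(S-E))^2}{4v}\Big)\,
\Eb\prod_{i=1}^4\partial_u\Big|_{u=0}\det(S-E+\ii x_i+u\Pi)
\end{equation}
with respect to $\dd E\,\sigma(\dd\psi)$. Here $x$ is as in {\rm(B)} and $c_N=(2v)^{2-2N}/(\Gamma(2N)\sqrt{4\pi v})$.
\end{prop}

\begin{proof}
Write $H=E\psi\psi^*+H'$, where $H'$ is Hermitian and acts on $\psi^\perp$. Almost every $H$ has exactly $N$ such representations, with $\psi$ taken in the projective space $\Hq P^{N-1}$, whose volume is $\pi^{2N-2}/\Gamma(2N)$. Work in an orthonormal basis whose first vector is $\psi$. A displacement $\dd\psi\in\psi^\perp$ changes the off-diagonal part of the first column of $H$ by $(E-H')\dd\psi$. The Jacobian is therefore the real determinant of $E-H'$ on $\psi^\perp\simeq\R^{4(N-1)}$, which is $\Det(H'-E)^4$.

In this basis $V$ is still $\GSE_N(v)$, and its first column must equal $-(S-E)\psi$. This vector has squared norm $\tr\Pi(S-E)^2$ and first coordinate $-\tr\Pi(S-E)$. The density of the first column at this point is thus $(2\pi v)^{2-2N}(4\pi v)^{-1/2}$ times the exponential in \eqref{eq:schur}.

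The remaining block is $H'=S'+V'$, where $S'$ is the compression of $S$ to $\psi^\perp$ and $V'\sim\GSE_{N-1}(v)$ is independent of the first column. Apply Lemma \ref{lem:duality} with $m=4$, $a_j=\sqrt{2v}$, $t=\ii$ and $\cB=1_4\otimes(S'-E)$. Then $X\sim\GOE_4(2v)$, whose eigenvalues are distributed as $x$, and we get
\[
\Eb\Det(H'-E)^4=\Eb\prod_{i=1}^4\Det(S'-E+\ii x_i).
\]
Finally, Cramer's rule gives
\[
\Det(S'-z)=\det(S-z)\tr\Pi(S-z)^{-1}=\partial_u|_{u=0}\det(S-z+u\Pi)
\]
for real $z$ outside the spectrum of $S$. The two outer expressions are polynomials in $z$, so they agree on $\C$.
\end{proof}

\section{The density of the Gram eigenvalues for the crossover ensemble}\label{sec:density}

Let $n=N-4$. In this section $S\sim\GOE_N(n)$ and $E=n\omega$. Define
\begin{gather*}
Y_n=\diag(y_{n,\mu}),\qquad y_{n,\mu}=\Big(\frac1n+\frac{q_\mu}v\Big)^{-1},\qquad d_\mu=\Big(\frac1{2n}+\frac{q_\mu}v\Big)^{-1},\\
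\vartheta=\sum_\mu\frac{d_\mu q_\mu^2}{2v}\leqslant\frac12,\qquad
\Sigma_{\mu\nu}=d_\mu\delta_{\mu\nu}+\frac{d_\mu q_\mu\,d_\nu q_\nu}{2v(1-\vartheta)} .
\end{gather*}
Let $T_n$ be a real symmetric Gaussian $4\times4$ matrix whose diagonal has mean $-\frac\omega2\Sigma\mathbf1$ and covariance $\Sigma-\frac2nY_n^2$. Its entries above the diagonal are centered, independent of each other and of the diagonal, with variances
\[
\Big(\frac1n+\frac{q_\mu+q_\nu}v\Big)^{-1}-\frac{y_{n,\mu}\,y_{n,\nu}}n .
\]
These covariances are nonnegative, because $1+r+r'\leqslant(1+r)(1+r')$ for $r=nq_\mu/v$ and $r'=nq_\nu/v$. Finally, let $w$ be a Hermitian quaternion $4\times4$ matrix with density proportional to $\e^{-n\tr w^2/2}$. We take $T_n$, $w$ and $x$ independent.

\begin{prop}\label{prop:finite}
For $q\in\cC$,
\begin{equation}\label{eq:finite}
\rho_N(n\omega,q)=\frac{n^{2n}\,\e^{-n\omega^2}}{16\sqrt\pi\,v^{13/2}\,n!\,(n+2)!}\,K_n(q)\,M_n(q),
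\end{equation}
where
\begin{align*}
K_n(q)&=\frac{\Delta(q)\,\e^{\omega^2\mathbf1^\top\Sigma\mathbf1/8}}{\sqrt{(1-\vartheta)\det Q}}\prod_\mu\Big(1+\frac v{nq_\mu}\Big)^{-n/2}\prod_{\mu\leqslant\nu}\Big(1+\frac{n(q_\mu+q_\nu)}v\Big)^{-1/2},\\
M_n(q)&=\Eb\Big[\Det\Big(w+\frac xn+\ii\omega\Big)^nD_q\big(T_n\otimes1+\ii Y_n\otimes w+\ii\,1\otimes x\big)\Big].
\end{align*}
\end{prop}

\begin{proof}
Under $\sigma$, the Gram matrix is a real Wishart matrix divided by its trace. By \cite[Corollary 3.2.19]{Mui} and the duplication formula, $q$ has density
\begin{equation}\label{eq:wishart}
\frac{2^{2N-5}\,\Gamma(2N)}{n!\,(n+2)!}\,\Delta(q)\,(\det Q)^{(n-1)/2}.
\end{equation}
We now average \eqref{eq:schur} over $S$. By orthogonal invariance we may take $\Pi=Q\oplus0$. Write
\[
S-E=\begin{bmatrix}A&B^\top\\B&S_1-E\end{bmatrix},
\]
with $A$ of size $4$. The exponential in \eqref{eq:schur} becomes
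\[
\exp\Big(-\frac{\tr QB^\top B}{2v}-\frac{\tr QA^2}{2v}+\frac{(\tr QA)^2}{4v}\Big).
\]
Multiplying the law of $S$ by this weight gives a Gaussian measure, under which $A$, $B$ and $S_1\sim\GOE_n(n)$ are independent.
\begin{itemize}
\item The entries in column $\mu$ of $B$ are centered and independent, with variance $y_{n,\mu}$. The total mass contributed by $B$ is
\[
\prod_\mu\Big(1+\frac{nq_\mu}v\Big)^{-n/2}=\Big(\frac vn\Big)^{2n}(\det Q)^{-n/2}\prod_\mu\Big(1+\frac v{nq_\mu}\Big)^{-n/2}.
\]
\item The original weight of $A$ is $\exp(-n\omega^2-\frac\omega2\tr A-\tr A^2/4n)$. So its off-diagonal entries now have variance $(1/n+(q_\mu+q_\nu)/v)^{-1}$. Its diagonal has inverse covariance $\diag(1/d_\mu)-qq^\top/2v=\Sigma^{-1}$ and mean $-\frac\omega2\Sigma\mathbf1$. The total mass contributed by $A$ is
\[
\frac{\e^{-n\omega^2+\omega^2\mathbf1^\top\Sigma\mathbf1/8}}{\sqrt{1-\vartheta}}\prod_{\mu\leqslant\nu}\Big(1+\frac{n(q_\mu+q_\nu)}v\Big)^{-1/2}.
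\]
\end{itemize}
Under the normalized measure we therefore have $S-E=(T_n\oplus(-E\,1_n))+X$ in law. Here $X$ is independent of $T_n$ and is as in Lemma \ref{lem:duality}, with $a_\mu=y_{n,\mu}/\sqrt n$ on the first four coordinates and $a_j=\sqrt n$ on the others.

The product over $i$ in \eqref{eq:schur} is the coefficient of $u_1u_2u_3u_4$ in
\[
\Det\big((S-E)\otimes1_4+\ii\,1_N\otimes x+\Pi\otimes\diag(u)\big).
\]
Lemma \ref{lem:duality} with $t=1$ replaces $X\otimes1_4$ by $\ii\diag(a)\otimes W$, where $W=\sqrt n\,w$. The matrix is now block diagonal. It has one block of size $16$, which produces $D_q$, and $n$ blocks equal to $\ii n(w+x/n+\ii\omega)$. The expectation of the product is thus $n^{4n}M_n(q)$. Multiplying by $c_N$, by \eqref{eq:wishart} and by the two masses gives \eqref{eq:finite}.
\end{proof}

\section{Asymptotics of the dual integral}\label{sec:laplace}

\begin{lemma}\label{lem:laplace}
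Let $\omega_n\to\omega\in\,]-2,2[$ and $v_n\to v>0$, and let $\Phi$ be a polynomial in the entries of $w$ and $x$. Put $w_*=\kappa\Theta-\ii\omega/2$. Then
\[
\Eb\Big[\Det\Big(w+\frac xn+\ii\omega_n\Big)^n\Phi(w,x)\Big]
=\frac{16}{1575}\,\kappa^{10}n^8\,\e^{n(\omega_n^2-2)}\Big(\Eb\big[\e^{\tr xw_*}\Phi(w_*,x)\big]+o(1)\Big),
\]
where $x$ has parameter $v_n$ on the left and $v$ on the right.
\end{lemma}

\begin{proof}
The estimates below are locally uniform in $\omega$, so we drop its index. After the translation $w\to w-x/n$, the left-hand side is $\Eb[\Det(w+\ii\omega)^nh_n(w)]$, where
\[
h_n(w)=\Eb_x\big[\e^{\tr xw-|x|^2/2n}\,\Phi(w-x/n,x)\big].
\]
The functions $h_n$ are entire and bounded by $C\e^{C\|w\|^2}$. They converge locally uniformly to $h(w)=\Eb_x[\e^{\tr xw}\Phi(w,x)]$. Shift the contour by $w\to w-\ii\omega/2$ and diagonalize $w$. We obtain
\[
\frac1{Z_n}\int_{\R^4}\prod_{i<j}(t_i-t_j)^4\prod_if(t_i)^n\ \Eb_U\Big[h_n\Big(U\diag(t)U^*-\frac{\ii\omega}2\Big)\Big]\dd t,
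\]
where $f(t)=(t+\ii\omega/2)\,\e^{-(t-\ii\omega/2)^2/2}$. By Mehta's integral,
\[
Z_n=(2\pi)^2n^{-14}\prod_{j=1}^4\frac{(2j)!}2=4\pi^2\cdot87091200\,n^{-14}.
\]

On the real line, $|f(t)|^2$ is proportional to $(t^2+\omega^2/4)\e^{-t^2}$. It is maximal exactly at $t=\pm\kappa$, where it takes the same value, and both points are critical points of $f$. With $c_\pm=-(\log f)''(\pm\kappa)=1+(\pm\kappa-\ii\omega/2)^2$, we have
\[
\re c_\pm=2\kappa^2>0,\qquad c_+c_-=4\kappa^2,\qquad f(\kappa)^2f(-\kappa)^2=\e^{\omega^2-2}.
\]
Laplace's method therefore applies at the sixteen points of $\{\pm\kappa\}^4$. Because of the Vandermonde factor, a point with $k$ positive coordinates contributes
\[
O\big(n^{-2-k(k-1)-(4-k)(3-k)}\,\e^{n(\omega^2-2)}\big)
\]
to the integral. The power of $n$ is $-6$ for $k=2$, and at most $-8$ otherwise. Since $\int_{\R^2}(s-s')^4\e^{-nc(s^2+s'^2)/2}\dd s\,\dd s'=24\pi(nc)^{-3}$, the six points with $k=2$ together contribute
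\[
6\,(2\kappa)^{16}\,\frac{(24\pi)^2}{n^6(4\kappa^2)^3}\,\e^{n(\omega^2-2)}\big(\Eb\,h(w_*)+o(1)\big).
\]
Dividing by $Z_n$ gives the constant $884736/87091200=16/1575$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Proof of the main theorem: crossover regime}

Multiplying $H$ by $\sqrt{n/s_N}$, which tends to $1$, does not change its eigenvectors. It therefore suffices to find the limit of \eqref{eq:finite} along sequences $v_n\to v$ and $\omega_n\to\omega$.

Put $Y=vQ^{-1}$. For fixed $q$ we have $Y_n\to Y$, $\vartheta\to1/2$ and $\Sigma\to Y+v\mathbf1\mathbf1^\top$. Hence
\begin{equation}\label{eq:Klim}
n^5K_n(q)\longrightarrow\frac{\sqrt2\,v^5}4\,\e^{2v\omega^2}\prod_{\mu<\nu}\frac{q_\mu-q_\nu}{\sqrt{q_\mu+q_\nu}}\prod_\mu\frac{\e^{-\kappa^2v/(2q_\mu)}}{q_\mu}.
\end{equation}
The mean and covariance of $T_n$ converge to those of $T-\frac\omega2Y-2v\omega$. After averaging over $T_n$, the factor $D_q$ in $M_n$ is a polynomial in $(w,x)$ of degree at most $12$. Its coefficients converge, and they are bounded by $Cq_3^{-C}$ uniformly in $n$. We apply Lemma \ref{lem:laplace} to each monomial. Since $\ii Y\otimes w_*=\ii\kappa Y\otimes\Theta+\frac\omega2Y\otimes1$, we find that $M_n(q)$ divided by $\frac{16}{1575}\kappa^{10}n^8\e^{n(\omega_n^2-2)}$ converges to
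\[
L=\Eb\Big[\e^{\kappa\tr x\Theta-\frac{\ii\omega}2\tr x}\,D_q\big(T\otimes1+\ii\kappa Y\otimes\Theta+1\otimes(\ii x-2v\omega)\big)\Big].
\]
The variable $\tr x$ is Gaussian and independent of the differences $x_i-x_j$, so we may shift its contour by $x\to x-2\ii v\omega$. As $\tr\Theta=0$, this removes the two terms containing $\omega$ and produces a factor $\e^{-2v\omega^2}$. Next, $D_q$ is homogeneous of degree $12$, and $(\kappa T,\kappa x)$ is the pair from (B) with parameter $\kappa^2v$. Therefore
\[
L=\e^{-2v\omega^2}\kappa^{-12}P_{\kappa^2v}(q).
\]
Stirling's formula gives $n^{2n}\e^{-2n}/(n!\,(n+2)!)\sim1/(2\pi n^3)$. Collecting the constants in \eqref{eq:finite}, \eqref{eq:Klim} and Lemma \ref{lem:laplace}, we get
\[
\frac1{16\sqrt\pi}\cdot\frac1{2\pi}\cdot\frac{\sqrt2}4\cdot\frac{16}{1575}\cdot\kappa^{-2}v^{-3/2}
=\frac\kappa\pi\cdot\frac{(\kappa^2v)^{-3/2}}{6300\sqrt{2\pi}} .
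\]
This proves the pointwise convergence, and it shows that $p_v\geqslant0$.

We now bound $\rho_N$. We have $\mathbf1^\top\Sigma\mathbf1\leqslant\sum_\mu d_\mu+16v$. The inequality $2/(1+2r)\leqslant\log(1+1/r)$ gives $d_\mu\leqslant n\log(1+v/(nq_\mu))$. Consequently, for large $n$,
\[
\rho_N(n\omega_n,q)\leqslant Cq_3^{-C}\prod_\mu\Big(1+\frac{v_n}{nq_\mu}\Big)^{-n(1-\omega_n^2/4)/2},
\]
which is bounded uniformly in $n$ and $q$. The convergence thus holds in $L^1(\cC)$. Since the sequence $\omega_n$ was arbitrary, the eigenvalue density at $N\omega$ converges locally uniformly to the continuous function $\frac\kappa\pi\int p_{\kappa^2v}$. By the semicircle law this function equals $\kappa/\pi$. Hence $p_v$ has mass one.

\subsection{Proof of the main theorem: strong coupling}

Consider the law of $(x,\Theta)$ tilted by $\e^{\tr x\Theta}$, and put $\xi=x/4v$. Since $\tr\Theta^2=4$, the pair $(\xi,\Theta)$ has density proportional to
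\[
\prod_{i<j}|\xi_i-\xi_j|\ \e^{-2v\tr(\Theta-\xi)^2}.
\]
As $v\to\infty$, this law concentrates, with convergence of all moments, on the six points where $\xi=\Theta$ is a diagonal matrix with two entries $1$ and two entries $-1$. Moreover, the covariance of $T/v$ is $1/v$ times a fixed one. It follows that $P_v(q)/(v^{12}\,\Eb\,\e^{\tr x\Theta})$ is a polynomial of bounded degree in the $q_\mu$ and $1/(q_\mu+q_\nu)$ with convergent coefficients. Its limit is
\[
\Big(\sum_\mu q_\mu\prod_{\nu\neq\mu}\big(4+1/q_\nu\big)\Big)^4>0 .
\]
For large $v$ we can therefore write
\[
p_v(q)=C_v\,\Delta(q)\,F_v(q)\exp\Big(-\frac v2\Big(\sum_\mu\frac1{q_\mu}-16\Big)\Big),
\]
where $F_v$ is symmetric and equals $1$ at the center $g=0$ of the simplex. By symmetry its gradient along the simplex vanishes there. Hence $|F_v-1|\leqslant C|g|^2q_3^{-C}$, uniformly in $v$.

The four numbers $\varepsilon_\mu=4q_\mu-1$ are $\frac12(\pm g_1\pm g_2\pm g_3)$, with an even number of minus signs. This gives
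\[
\sum_\mu\varepsilon_\mu=0,\qquad\sum_\mu\varepsilon_\mu^2=|g|^2,\qquad\sum_\mu\varepsilon_\mu^3=3g_1g_2g_3,\qquad\Delta(q)=4^{-6}\prod_{a<b}(g_a^2-g_b^2).
\]
With $\gamma=\lambda g$, the exponent is
\[
-\frac{\lambda^2}2\sum_\mu\frac{\varepsilon_\mu^2}{1+\varepsilon_\mu}
=-\frac{|\gamma|^2}2+\frac3{2\lambda}\gamma_1\gamma_2\gamma_3+O\Big(\frac{|\gamma|^4}{\lambda^2}\Big)
\qquad\text{for }|\gamma|\leqslant\lambda^{1/4}.
\]
On the whole simplex it is at most $-|\gamma|^2/8$, because $1+\varepsilon_\mu\leqslant4$. Half of the exponential absorbs the factor $q_3^{-C}$, so the region $|\gamma|>\lambda^{1/4}$ contributes less than any power of $1/\lambda$. The term $\gamma_1\gamma_2\gamma_3$ is odd in $\gamma_3$ and does not affect the normalization. This proves \eqref{eq:strong}.

Finally, $\varphi$ is the law of the singular values of a $3\times3$ standard real Gaussian matrix, the smallest one carrying the sign of the determinant. Under $\varphi$, therefore, $\Eb|\gamma|^2=9$. Also $|\gamma_1\gamma_2\gamma_3|$ is a product of independent $\chi$ variables with $1$, $2$ and $3$ degrees of freedom, with mean $2\sqrt{2/\pi}$. This gives \eqref{eq:sign}.

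\subsection{Proof of the main theorem: weak coupling}

Put $y_\mu=v/q_\mu$. In the variables $(y_1,y_2,y_3)$, the density \eqref{eq:p} becomes
\[
\frac{P_v(q)}{6300\sqrt{2\pi}}\ \frac{\e^{-y_0/2}}{q_0}\prod_{a=1}^3\frac{q_0-q_a}{\sqrt{q_0+q_a}}\ \prod_{1\leqslant a<b\leqslant3}\frac{y_b-y_a}{\sqrt{y_a+y_b}}\ \prod_{a=1}^3\frac{\e^{-y_a/2}}{y_a^2}.
\]
Fix $y$ and let $v\to0$. Then $q_0\to1$ and $x\to0$, and only the term $\mu_1=\dots=\mu_4=0$ survives in $D_q$. Diagonalizing $\Theta$, we get
\[
P_v(q)\to\Eb\big[\det(Z+\ii\diag(y))^2\det(Z-\ii\diag(y))^2\big].
\]
For domination, let $b_\mu=\sqrt{y_\mu}+y_\mu$ and $v\leqslant1$. The entries in block $(\mu,\nu)$ of the matrix in \eqref{eq:P} are $O(\sqrt{b_\mu b_\nu})$ in every $L^p$, and $b_0$ is the smallest of the $b_\mu$. By H\"older's inequality, $|P_v(q)|\leqslant C(b_1b_2b_3)^4$. Since $q_0\geqslant1/4$, dominated convergence gives \eqref{eq:weak}. \qed

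\section{Proof of universality}\label{sec:univ}

For a real symmetric $S$ of size $N$, let $s_j$ be the eigenvalues of $S-N\omega$ and
\[
F_N(z)=\sum_j\frac1{s_j-z}.
\]
We show that the conditional law of $(E-N\omega,q)$ given $S$ is a continuous function of $F_N$. We then identify the limit by taking $S$ from the GOE.

\subsection{Continuity in the Stieltjes transform}

\begin{prop}\label{prop:cont}
Let $S=S_N$ be deterministic. Assume that $F_N\to F$ locally uniformly on $\C\setminus\R$, that the spectral measure of $F$ is nonzero, and that $\im F(\ii R)/R\to0$ as $R\to\infty$. Let $\phi$ be a symmetric polynomial in $q$, and let $I_N(E)$ be the integral of $\phi$ times \eqref{eq:schur} against $\sigma$, at energy $N\omega+E$. Then $I_N$ converges locally uniformly to a function which depends only on $F$, $v$ and $\phi$.
\end{prop}

\begin{proof}
The hypotheses are stable under a convergent sequence of translations, so it is enough to treat $E=0$. We may take $S$ diagonal. The sums $\sum_j(s_j^2+1)^{-1}$ and $\sum_js_j/(s_j^2+1)$ are bounded, and some $s_j$ stays bounded. Since $\sum_{|s_j|>L}s_j^{-2}\leqslant2\im F_N(\ii L)/L$, we also have
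\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\limsup_{N\to\infty}\sum_{|s_j|>L}s_j^{-2}=0 .
\end{equation}

\emph{An integral formula.} Let $\zeta(z)=\prod_j(s_j-z)$. The $i$-th factor of the product in \eqref{eq:schur} is $\zeta(-\ii x_i)\sum_j|\psi_j|^2/(s_j+\ii x_i)$. We linearize the square in the exponent by
\[
\e^{a^2/4v}=(\pi v)^{-1/2}\int_\R\e^{-t^2/v+ta/v}\dd t,\qquad a=\sum_js_j|\psi_j|^2 .
\]
Next we write $\sigma(\dd\psi)=\Gamma(2N)\pi^{-2N}\delta(|\psi|^2-1)\dd\psi$ and multiply by $\exp(-(1+t^2/2)(|\psi|^2-1)/2v)$, which is $1$ on the sphere. After Fourier inversion of the $\delta$ function, the integral over $\psi\in\Hq^N$ is Gaussian, with weight
\[
\exp\Big(-\sum_j\frac{b_j|\psi_j|^2}{2v}\Big),\qquad b_j=(s_j-t)^2+1+\frac{t^2}2+\ii\tau .
\]
Its mass is $(2\pi v)^{2N}\prod_jb_j^{-2}$, and $c_N\Gamma(2N)\pi^{-2N}(2\pi v)^{2N}$ does not depend on $N$. Hence
\begin{equation}\label{eq:IN}
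I_N(0)=C_v\,\Eb_x\int_{\R^2}\e^{-t^2/4v+\ii\tau/2v}\ \frac{\prod_{i}\zeta(-\ii x_i)}{\prod_jb_j^2}\ \mathcal W_N\,\dd t\,\dd\tau .
\end{equation}
The function $\phi$ is a polynomial in the Gram matrix. So, by Wick's formula, $\mathcal W_N$ is a fixed polynomial in the sums
\begin{equation}\label{eq:sums}
\sum_jb_j^{-k}\prod_{i\in J}(s_j+\ii x_i)^{-1},\qquad k\geqslant1,\quad J\subset\{1,2,3,4\},
\end{equation}
and in each of its monomials every index $i$ occurs exactly once. The bounds below show that the integrand is integrable, which justifies the inversion.

\emph{Domination.} With $u_j=(z-\ii)/(s_j-\ii)$, we have
\[
\zeta(z)/\zeta(\ii)=\e^{-(z-\ii)F_N(\ii)}\prod_j(1-u_j)\e^{u_j}.
\]
Bound the $j$-th factor by $\e^{2|u_j|}$ if $|s_j|\leqslant L$, and by $\e^{|u_j|^2/2}$ otherwise. By \eqref{eq:tail}, for every $\epsilon>0$ and all large $N$,
\begin{equation}\label{eq:upper}
|\zeta(z)|+\max_j\Big|\frac{\zeta(z)}{s_j-z}\Big|\leqslant C_\epsilon\,|\zeta(\ii)|\,\e^{\epsilon|z|^2}.
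\end{equation}
Put $r_j=\re b_j/(s_j^2+1)$. Then $r_j\geqslant1/3$, so $\sum_j|b_j|^{-1}$ is bounded. Moreover
\[
\log r_j\geqslant-\frac{2ts_j}{s_j^2+1}-\frac{Ct^2}{s_j^2+1}.
\]
This follows from Taylor's formula if $t^2\leqslant s_j^2+1$, and from $r_j\geqslant1/3$ otherwise. Using it for $|s_j|>L$, we get $\prod_jr_j\geqslant c_\epsilon\e^{-\epsilon t^2}$. For an index with $s_j$ bounded, we also have $|b_j|^2/(\re b_j)^2\geqslant c(1+\tau^2)/(1+t^2)^2$. Altogether,
\[
\prod_j|b_j|^2\geqslant c_\epsilon\,|\zeta(\ii)|^4\,(1+\tau^2)\,\e^{-3\epsilon t^2}.
\]
For small $\epsilon$, the integrand of \eqref{eq:IN} is thus bounded by $C\e^{-t^2/8v+\epsilon|x|^2}/(1+\tau^2)$, which is integrable.

\emph{Convergence.} We have $b_j=(s_j-z_+)(s_j-z_-)$ with $z_\pm=t\pm\ii\sqrt{1+t^2/2+\ii\tau}\notin\R$. When no $x_i$ vanishes, the sums \eqref{eq:sums} are divided differences of $F_N$ at non-real points, so they converge to those of $F$. On the upper half-plane, $\zeta(z)/\zeta(\ii)=\exp(-\int_\ii^zF_N)$ converges. By \eqref{eq:upper} and Vitali's theorem it converges on $\C$, to an entire function determined by $F$, which has only real zeros by Hurwitz's theorem. The ratio in \eqref{eq:IN} equals $\prod_i\zeta(-\ii x_i)/(\zeta(z_+)\zeta(z_-))^2$, so it converges as well. We conclude by dominated convergence.
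\end{proof}

\subsection{Uniform integrability}

For deterministic $S$, let $m(z)=\Eb\sum_E(E-N\omega-z)^{-1}$, where the sum runs over the eigenvalues of $S+V$.

\begin{lemma}\label{lem:ui}
For every $K$ there is $R_1=R_1(K,v)$ such that, if $R\geqslant R_1$ and $|F_N(\ii R)|\leqslant K$, then $|m(\ii R)|\leqslant K+1$.
\end{lemma}

\begin{proof}
This is the usual derivation of Pastur's equation \cite{PS}. We use the $2N\times2N$ complex representation, with $\tr$ equal to half the trace. Let $z=\ii R$, $m=m(z)$, $z'=z+4vm$, and
\[
\mathcal G=(S-N\omega+V-z)^{-1},\qquad\mathcal G_0=(S-N\omega-z')^{-1}.
\]
For a deterministic complex linear combination $\cB$ of Hermitian quaternion matrices, $\Eb[V\cB V]=v(4\tr\cB-2\cB)$. Gaussian integration by parts then gives
\[
m=F_N(z')+4v\,\Eb\big[(\tr\mathcal G-m)\tr\mathcal G_0\mathcal G\big]-2v\,\Eb\tr\mathcal G_0\mathcal G^2 .
\]
Suppose that $|m|\leqslant K+1$ and that $R$ is large. Then $|F_N(z')-F_N(z)|\leqslant2|z'-z|\im F_N(z)/R\leqslant C/R$. We also have $\|\mathcal G\|\leqslant1/R$, $\Eb\tr\mathcal G\mathcal G^*=\im m/R$ and $\tr\mathcal G_0\mathcal G_0^*\leqslant\im F_N(z')/R$. The Poincar\'e inequality gives $\Eb|\tr\mathcal G-m|^2\leqslant C/R^3$. By Cauchy--Schwarz, $|m-F_N(z)|\leqslant C/R<1$, and so $|m|<K+1$. The same holds when $v$ is replaced by any smaller value. Since $m$ is continuous in $v$ and equals $F_N(z)$ at $v=0$, the lemma follows.
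\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

Let $S$ be either the Wigner matrix of the theorem or $\GOE_N(N)$, and let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law. We use two known results.
\begin{enumerate}
\item[(i)] \emph{Universality at fixed energy} \cite{BEYY}. The point process $\{s_j\}$ converges in law to the bulk limit $\mathcal X$ of the GOE, with intensity $\kappa/\pi$.
\item[(ii)] \emph{The optimal local law.} There are $C,c,R_0>0$ such that
\[
\Eb|F_N(\ii R)-m_{\rm sc}(\omega+\ii R/N)|^2\leqslant C/R^2\qquad\text{for }R_0\leqslant R\leqslant cN .
\]
For Wigner matrices this is \cite[Theorem 1.1]{GNT}, restated in \cite[Section 1]{GNTT}. For the GOE it is contained in \cite{BMP}.
\end{enumerate}
By (ii), the Herglotz functions $F_N$ are tight for locally uniform convergence. Let $F$ be a subsequential limit in law. By (i), its spectral measure is distributed as $\mathcal X$. By (ii), Fatou's lemma and Borel--Cantelli, $F(\ii2^k)\to m_{\rm sc}(\omega+\ii0)$ almost surely. Hence $F$ has no linear term, and
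\[
F(z)=m_{\rm sc}(\omega+\ii0)+\lim_{k\to\infty}\sum_{s\in\mathcal X}\Big(\frac1{s-z}-\frac1{s-\ii2^k}\Big).
\]
So $F_N$ converges in law, the limit is the same for both choices of $S$, and it almost surely satisfies the hypotheses of Proposition \ref{prop:cont}.

Take $f(E,q)=f_0(E)\phi(q)$, with $f_0$ continuous and compactly supported and $\phi$ a symmetric polynomial. By Proposition \ref{prop:cont} and the Skorokhod representation theorem,
\[
\eta_N=\Eb\Big[\sum_{(E,q)}f(E-N\omega,q)\,\Big|\,S\Big]=\int f_0(E)\,I_N(E)\,\dd E
\]
converges in law, to the same limit in both cases. For $R\geqslant1$ we have $|\eta_N|\leqslant C\im m(\ii)\leqslant CR\im m(\ii R)$. Choose $K=\max(2,1/c)$, so that $|F_N(\ii R)|\leqslant K$ holds trivially for $R\geqslant cN$. Lemma \ref{lem:ui} and (ii) give, for all large $R$ and all $N$,
\[
\Pb\big(|\eta_N|>C(K+1)R\big)\leqslant\Pb\big(|F_N(\ii R)|>K\big)\leqslant C/R^2 .
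\]
Thus $(\eta_N)$ is uniformly integrable, and $\Eb\,\eta_N$ has the same limit in both cases. For the GOE, this limit is given by Theorem \ref{thm:main}. Symmetric polynomials separate the points of $\overline\cC$, so the general $f$ follows by the Stone--Weierstrass theorem. \qed

\appendix

\section{Proof of the duality}\label{app:duality}

Represent quaternions by $2\times2$ complex matrices, and let $J$ be block diagonal with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Then $J\cB$ is antisymmetric and $\Det\cB=\mathrm{Pf}(J\cB)$. Writing the Pfaffian as a Berezin integral,
\[
\Det\cB=\int\exp\Big(\frac12\theta^\top J\cB\theta\Big)\dd\theta,
\]
where $\theta=(\theta_1,\dots,\theta_m)$ and each $\theta_j$ is a column of $2n$ anticommuting variables. The elements $\Omega_{jk}=\theta_j^\top J\theta_k=\Omega_{kj}$ are even, so they commute with everything.

The term $tX\otimes1$ adds $\frac t2\sum_{j,k}X_{jk}\Omega_{jk}$ to the exponent. Averaging over $X$ multiplies the integrand by
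\begin{equation}\label{eq:quartic}
\exp\Big(\frac{t^2}4\sum_{j,k}a_ja_k\,\Omega_{jk}^2\Big).
\end{equation}
The term $\ii t\diag(a)\otimes W$ adds $\frac{\ii t}2\sum_ja_j\,\theta_j^\top JW\theta_j$. For $W\sim\GSE_n(1/2)$, a check on the $2\times2$ blocks gives
\[
\Eb\big[(JW)_{\alpha\beta}(JW)_{\gamma\delta}\big]=J_{\alpha\gamma}J_{\beta\delta}-J_{\alpha\delta}J_{\beta\gamma}.
\]
Reordering the anticommuting variables, we get $\Eb[(\theta_j^\top JW\theta_j)(\theta_k^\top JW\theta_k)]=-2\,\Omega_{jk}^2$. Averaging over $W$ therefore also multiplies the integrand by \eqref{eq:quartic}. This proves Lemma \ref{lem:duality}. \qed

\end{document}
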